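\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{The optimal compression rate for branched rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many bits of a branched or geometric $p$-rough path must be kept in order to solve, within $\varepsilon$, all the uniformly analytic equations that it drives. The number is $\exp\big((1+o(1))\sqrt{2p\log\kappa\,\log(1/\varepsilon)}\big)$, where $\kappa$ is an explicit growth rate, equal to the dimension of the signal in the geometric case. It is attained by a multilevel Taylor expansion. The same rate, with $p=1/H$, is optimal for fractional Brownian motion with Hurst parameter $H>1/4$.
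\end{abstract}

\section{Introduction}

The theory of rough paths, introduced by Lyons \cite{Lyons}, describes a signal $x$ through its effect on the equations
\begin{equation*}
dy_t=f(y_t)\,dx_t,\qquad y_0=\xi .
\end{equation*}
This effect is governed by the iterated integrals of $x$. For geometric rough paths the integrals are indexed by words. For the branched rough paths of Gubinelli \cite{Gubinelli} they are indexed by rooted trees, as in Butcher's analysis of numerical methods \cite{Butcher}. Boedihardjo and Chevyrev \cite{BC} show that words suffice in the branched case too, if the alphabet is enlarged and weighted.

The remainder of the Taylor expansion of $y$ is estimated by Davie \cite{Davie} and by Friz and Victoir \cite{FV}. Boedihardjo, Lyons and Yang \cite{BLY} make the dependence on the order explicit, and Yang \cite{Yang} does so for branched rough paths. See \cite{ABZ} for recent formulae for the remainder. Through these estimates, finitely many iterated integrals over finitely many intervals give a summary of the signal which can be computed before the equation is known. Such summaries underlie data compression by rough paths \cite{LS} and numerical methods of variable order \cite{BBL}.

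A higher order improves the remainder, but the number of terms of order $N$ grows like $\kappa^N$ for some $\kappa>1$. Write $E=\log(1/\varepsilon)$. For analytic vector fields, the best balance between the order and the number of steps in these estimates gives accuracy $\varepsilon$ from
\begin{equation}
\exp\big((2+o(1))\sqrt{p\log\kappa\cdot E}\big) \label{classical}
\end{equation}
coefficients. This leaves open whether Taylor schemes summarise a signal as efficiently as possible. The lower bounds known to us are of two kinds. Some restrict the summary to increments or linear functionals of Brownian motion \cite{CC,Dickinson}. Others require the whole trajectory to be reproduced, which costs a power of $1/\varepsilon$ \cite{Dereich}.

We find the optimal rate among all summaries, for the solution at the terminal time. It is obtained by replacing the constant $2$ in (\ref{classical}) by $\sqrt2$ (Theorem \ref{main}). The improvement comes from using Taylor expansions on all dyadic scales at once, with an order that decreases linearly from the coarse scales to the fine ones (Proposition \ref{multilevel}). The matching lower bound holds not only in the worst case, but also for typical paths of Brownian and fractional Brownian motion (Theorem \ref{gaussian}). As an application, a path that shares the first $N$ levels of the Brownian signature must have length exponential in $N$ (Corollary \ref{geodesic}).

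\section{Notations and Results}

Trees and forests are rooted, non-planar and labeled by $\{1,\dots,d\}$. A forest $\rho$ has $|\rho|$ vertices and symmetry factor $\sigma(\rho)$. Let $\mathcal H_R$ be the Connes Kreimer Hopf algebra of forests, with coproduct $\triangle$ and the pruned part written on the left. Let $\mathcal H$ be the Grossman Larson algebra on the same vector space. Its product is dual to $\triangle$ under the pairing $\langle\rho,\rho'\rangle=\sigma(\rho)1_{\rho=\rho'}$ \cite{Hoffman}.

For $p\ge1$, a branched $p$-rough path is a continuous path $X$ on $[0,1]$, of finite $p$-variation, in the group of characters of $\mathcal H_R$ truncated at degree $[p]$. We use a subadditive homogeneous norm on this group. We write $\|X\|_{[s,t]}$ for the $p$-variation on $[s,t]$, and $\|X\|=\|X\|_{[0,1]}$. The increments $X_{s,t}$ extend uniquely to all degrees, and the pairing identifies them with series in $\mathcal H$.

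The algebra $\mathcal H$ is free on a set of trees \cite{Foissy,Chapoton}. We treat two cases together, by fixing an alphabet $\upsilon_1,\dots,\upsilon_K$.
\begin{itemize}
\item In the \emph{branched case}, the letters are the free generators of degree at most $[p]$.
\item In the \emph{geometric case}, the letters are the $d$ trees with one vertex, and $X$ is required to be weakly geometric.
\end{itemize}
A word $w$ stands for the product of its letters in $\mathcal H$, and $|w|$ is the sum of their degrees. By \cite{BC,Yang}, there is $c_0=c_0(p,d)$ such that
\begin{equation}
X_{s,t}=\sum_wX^w_{s,t}\,w,\qquad X_{s,u}X_{u,t}=X_{s,t},\qquad \sum_{|w|=k}|X^w_{s,t}|\le\big(c_0\|X\|_{[s,t]}\big)^k. \label{words}
\end{equation}
Conversely, the signature $S(h)$ of a Lipschitz path $h$ in the span of the letters is such a rough path. The dilation $\delta_\lambda$ multiplies each word $w$ by $\lambda^{|w|}$.

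We assume that $K\ge2$, and define $\kappa>1$ by
\begin{equation*}
\sum_{i=1}^K\kappa^{-|\upsilon_i|}=1 .
\end{equation*}
In the geometric case $\kappa=d$. In the branched case with $2\le p<3$, there are $d(d+1)/2$ letters of degree two, and $\kappa=\frac12\big(d+\sqrt{3d^2+2d}\big)$.

For vector fields $f=(f_1,\dots,f_d)$ on Euclidean $\mathbb R^\nu$, let $f(\tau)$ be the elementary differential of a tree $\tau$. Thus $f(\tau)=D^kf_i(f(\tau_1),\dots,f(\tau_k))$ when the root of $\tau$ has label $i$ and carries the subtrees $\tau_1,\dots,\tau_k$. Put $F^w=\sum_\tau\langle w,\tau\rangle f(\tau)/\sigma(\tau)$.

We use the main theorem of \cite{Yang} in the following form. Suppose that $N>p$, that $\|D^kf_i\|_\infty\le1$ for $0\le k\le N+1$, and that $\|X\|_{[s,t]}\le1$. Then the unique solution of $dy=f(y)\,dX$ satisfies
\begin{equation}
\Big|y_t-y_s-\sum_{1\le|w|\le N}F^w(y_s)X^w_{s,t}\Big|\le N!\,\big(C\|X\|_{[s,t]}\big)^{N+1}, \label{yang}
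\end{equation}
where $C$ depends only on $p$ and $d$.

\begin{definition}
For $\alpha\ge0$, let $\mathcal F_\alpha$ consist of all $f$, on all spaces $\mathbb R^\nu$, with $\|D^kf_i\|_\infty\le(k!)^\alpha$ for every $k\ge0$ and every $i$. Let $y$ and $y'$ be the solutions driven by $X$ and $X'$ with vector fields $f$ and initial value $\xi$, and put
\begin{equation*}
\mathrm{dist}_\alpha(X,X')=\sup_{f\in\mathcal F_\alpha,\ \xi}|y_1-y'_1| .
\end{equation*}
For a set $\mathcal X$ of rough paths, let $\mathcal E(\mathcal X,\varepsilon)$ be the least integer $b$ such that $2^b$ sets of $\mathrm{dist}_\alpha$-diameter at most $\varepsilon$ cover $\mathcal X$. For a random rough path $X$ and $\theta\in(0,1)$, let $\mathcal E_\theta(X,\varepsilon)$ be the least $b$ such that the union of $2^b$ such sets contains $X$ with probability at least $\theta$.
\end{definition}

The class $\mathcal F_1$ is analytic, and $\alpha>1$ gives the Gevrey classes. The quantity $\mathcal E$ is the metric entropy of Kolmogorov and Tikhomirov \cite{KT}. Up to a factor $2$ in $\varepsilon$, it is the least number of bits from which all the terminal values $y_1$ can be recovered within $\varepsilon$, by any method.

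We now describe the multilevel expansion. For a series $Z=\sum Z^ww$ put $\|Z\|_\lambda=\sum|Z^w|\lambda^{|w|}$, and let $\pi_N$ be the truncation at degree $N$. Write $X_I=X_{s,t}$ for $I=[s,t]$.

Suppose that $c_0\|X\|\le1$. The function $\omega(s,t)=(c_0\|X\|_{[s,t]})^p$ is continuous and superadditive. So $[0,1]$ can be split in two repeatedly, in such a way that the $2^j$ intervals of generation $j$ have $\omega\le2^{-j}$. Fix $J\ge1$ and put
\begin{equation*}
N_j=\Big\lceil3p+(J-j)\frac{\log2}{\log\kappa}\Big\rceil,\qquad 0\le j<J.
\end{equation*}
Set $Z_I=1$ in generation $J$. If $I$ has generation $j<J$ and consecutive children $I',I''$, set
\begin{equation}
Z_I=\pi_{N_j}X_I+(\mathrm{id}-\pi_{N_j})(Z_{I'}Z_{I''}). \label{scheme}
\end{equation}
The low degrees are stored, and the high degrees are filled in by Chen's identity.

\begin{proposition}\label{multilevel}
The series $Z_{[0,1]}$ is determined by $O(J2^J)$ iterated integrals, and
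\begin{equation*}
\|X_{0,1}-Z_{[0,1]}\|_{1/2}\le\exp\Big(-\frac{(J\log2)^2}{2p\log\kappa}\Big).
\end{equation*}
\end{proposition}

\begin{theorem}\label{main}
Let $p\ge1$, $\alpha\ge0$ and $R>0$. In either the branched or the geometric case, let $\mathcal X$ be the set of $p$-rough paths with $\|X\|\le R$. Then
\begin{equation*}
\lim_{\varepsilon\to0}\frac{\log\mathcal E(\mathcal X,\varepsilon)}{\sqrt{\log(1/\varepsilon)}}=\sqrt{2p\log\kappa}.
\end{equation*}
Moreover, for some $C=C(p,d,\alpha,R)$ and all small $\varepsilon$, the expansion (\ref{scheme}) gives
\begin{equation}
\mathcal E(\mathcal X,\varepsilon)\le E^C\exp\sqrt{2p\log\kappa\cdot E},\qquad E=\log(1/\varepsilon). \label{upper}
\end{equation}
\end{theorem}

Let $B$ be a fractional Brownian motion in $\mathbb R^d$ with Hurst parameter $H\in(1/4,1)$. Its piecewise linear approximations converge to a geometric $p$-rough path $\mathbf B$, for every $p>1/H$ \cite{CQ,FV}. For $H=1/2$ this is Stratonovich Brownian motion.

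\begin{theorem}\label{gaussian}
For $d\ge2$, $\alpha\ge0$ and every $\theta\in(0,1)$,
\begin{equation*}
\lim_{\varepsilon\to0}\frac{\log\mathcal E_\theta(\mathbf B,\varepsilon)}{\sqrt{\log(1/\varepsilon)}}=\sqrt{\frac{2\log d}{H}} .
\end{equation*}
\end{theorem}

\begin{corollary}\label{geodesic}
Let $d\ge2$, and let $\Lambda_N$ be the least length of a path in $\mathbb R^d$ whose signature agrees with $\mathbf B_{0,1}$ up to level $N$. If $\beta<\frac12(1-H)\log d$, then $\mathbb P(\Lambda_N\ge e^{\beta N})\to1$ as $N\to\infty$.
\end{corollary}

\begin{remark}
For Brownian motion the bound is $d^{N/4-o(N)}$. The factorial decay of the signature alone would be compatible with a length of order $N^{1/2}$. In \cite{FV,Yang} the signal is replaced by a sub-Riemannian geodesic with the same signature up to degree $[p]$. The corollary shows that the same replacement at degree $N$ has an exponential cost.
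\end{remark}

\begin{remark}
In (\ref{scheme}) one may store $Z_I-Z_{I'}Z_{I''}$, which has degree at most $N_j$. Then $Z_{[0,1]}$ can be evaluated on the matrices of a linear equation with $O(J2^J)$ matrix operations. Apart from this, our results concern information and not running time. The lower bounds use equations of arbitrarily large dimension $\nu$. We do not treat vector fields of finite smoothness.
\end{remark}

The upper bound trades order against scale, in the spirit of Smolyak's sparse grids \cite{Smolyak}. For the lower bound we construct a random path that explores a tree, with smaller edges in each generation and a small perturbation at each leaf. The Jacobian of its signature with respect to the perturbations factorises along the tree. The computation uses the fact, exploited by Lyons and Xu \cite{LX}, that an axis path with $k$ segments can spell a word with $k$ runs in at most one way. A large Jacobian gives a large entropy by B\'ezout's theorem and the area formula, a standard device in tame geometry \cite{YC}. The estimate depends only on the terms of top degree, and so it survives the addition of any independent signal. This yields the Gaussian result.

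\section{Proofs}

Constants $C$ may change from line to line. They never depend on the dimension $\nu$.

\begin{lemma}\label{count}
The number $T_k$ of words of degree $k\ge0$ satisfies $\kappa^{k-[p]}\le T_k\le\kappa^k$.
\end{lemma}

\begin{proof}
We have $T_0=1$ and $T_k=\sum_iT_{k-|\upsilon_i|}$ for $k\ge1$, where terms with negative index vanish. Also $T_k\ge1$, since some letter has degree one. Both bounds follow by induction from the definition of $\kappa$.
\end{proof}

\medskip
\begin{proof}[Proof of Proposition \ref{multilevel}]
By Lemma \ref{count}, the number of coefficients is at most $C\sum_{j<J}2^j\kappa^{N_j}\le CJ2^J$.

We prove the error bound in a form that allows rounding. Put $\lambda_j=2^{j/p}/2$. Suppose that $\pi_{N_j}X_I$ in (\ref{scheme}) is replaced by a polynomial of degree at most $N_j$, within $\delta\le1/4$ of it in $\|\cdot\|_{\lambda_j}$. Let $e_j$ be the largest value of $\|X_I-Z_I\|_{\lambda_j}$ in generation $j$.

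By (\ref{words}), $\|X_I-1\|_{\lambda_j}\le1$ in generation $j$. In particular $e_J\le1$. If $e_{j+1}\le1$ and $I$ has generation $j$, then
\begin{equation*}
\|X_{I'}X_{I''}-Z_{I'}Z_{I''}\|_{\lambda_{j+1}}\le2e_{j+1}+(2+e_{j+1})e_{j+1}\le5e_{j+1}.
\end{equation*}
On words of degree greater than $N_j$, passing from $\lambda_{j+1}$ to $\lambda_j$ gains a factor $2^{-N_j/p}$. Hence
\begin{equation*}
e_j\le\delta+\frac58\exp\Big(-\frac{(J-j)(\log2)^2}{p\log\kappa}\Big)e_{j+1}\le1 .
\end{equation*}
Iterating gives
\begin{equation}
e_0\le3\delta+\exp\Big(-\frac{(J\log2)^2}{2p\log\kappa}\Big). \label{rounded}
\end{equation}
The proposition is the case $\delta=0$.
\end{proof}

\begin{lemma}\label{bits}
Let $E\ge2$. If $c_0\|X\|\le1$, then $X_{0,1}$ can be recovered within $e^{-E}$ in $\|\cdot\|_{1/2}$ from at most $CE^2\exp\sqrt{2p\log\kappa\cdot E}$ bits.
\end{lemma}

\begin{proof}
In (\ref{rounded}) take $\delta=e^{-E}/6$, and the least $J$ for which the last term is at most $e^{-E}/2$. Then $J\log2=\sqrt{2p\log\kappa\cdot E}+O(1)$. Each stored number $\lambda_j^{|w|}X_I^w$ lies in $[-1,1]$, and it suffices to know it within $\delta/(C2^J)$. This takes $O(E)$ bits for each number. The endpoints of the intervals need not be stored.
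\end{proof}

\begin{lemma}\label{taylor}
Let $f\in\mathcal F_\alpha$.
\begin{enumerate}
\item There is $C=C(p,d,\alpha)\ge1$ such that the following holds for $N>p$ and $Q=CN^{\alpha+1}$. We have $|F^w|\le Q^{|w|}$ for $1\le|w|\le N$. If $Q\|X\|_{[s,t]}\le1$, the left side of (\ref{yang}) is at most $(Q\|X\|_{[s,t]})^{N+1}$.
\item If $\|X\|\le R$, the solution maps $y_s\mapsto y_t$ have Lipschitz constant at most $\Lambda=\Lambda(p,d,\alpha,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying a forest of degree $j$ on the left by a tree gives a sum of $j+1$ forests. So a word $w$ is a sum of at most $|w|!$ forests. Since $|f(\tau)|\le(|\tau|!)^\alpha$, we get $|F^w|\le(|w|!)^{\alpha+1}$.

For $\lambda=(N+1)^\alpha$, the vector fields $f(\cdot/\lambda)$ have derivatives of orders $0,\dots,N+1$ bounded by $1$. The path $\lambda y$ solves the equation with these vector fields and the signal $\delta_\lambda X$. Now (\ref{yang}) gives the remainder bound.

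For the second claim, let $y,y'$ be solutions with $\eta=|y'_s-y_s|\in(0,1]$. The pair $(y,z)$, where $z=(y'-y)/\eta$, solves the equation with vector fields
\begin{equation*}
\Big(f_i(y),\ \int_0^1Df_i(y+u\eta z)z\,du\Big).
\end{equation*}
Multiply the second component by a smooth function of $|z|^2$ that equals $1$ for $|z|\le3$ and $0$ for $|z|\ge4$. The derivatives up to order $[p]+2$ are then bounded uniformly in $\eta$ and $\nu$. By (\ref{yang}) with $N=[p]+1$, applied after rescaling, the solution of the modified equation has $|z|\le2$ on $[s,t]$ whenever $\|X\|_{[s,t]}$ is below a constant depending on $p,d,\alpha$. The cut-off is then inactive, and uniqueness gives $|y'_t-y_t|\le2\eta$.

The restriction $\eta\le1$ is removed by subdividing the segment from $y_s$ to $y'_s$. Finally, $[0,1]$ is a union of a bounded number of intervals of the above kind.
\end{proof}

\medskip
\begin{proof}[Proof of the upper bound (\ref{upper})]
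Take $N=\lceil2E\rceil$, and $Q$ as in Lemma \ref{taylor}. Divide $[0,1]$ into $M\le CQ^p$ intervals $I$ on which $2Q\max(1,c_0)\|X\|_I\le1$. The number $M$ can be chosen independently of $X\in\mathcal X$.

Put $\varepsilon'=\varepsilon/(4M\Lambda)$, so that $\log(1/\varepsilon')=E+O(\log E)$. Apply Lemma \ref{bits} to $\delta_{2Q}X$ on each interval. This gives series $Z_I$ with $\|X_I-Z_I\|_Q\le\varepsilon'$, and the total number of bits is bounded as in (\ref{upper}).

By Lemma \ref{taylor}, the map
\begin{equation*}
y\mapsto y+\sum_{1\le|w|\le N}F^w(y)Z_I^w
\end{equation*}
is uniformly within $\varepsilon'+2^{-N-1}\le2\varepsilon'$ of the solution map on $I$, for small $\varepsilon$. Each local error is propagated by an exact solution map. So the composition of these $M$ maps sends $\xi$ to within $2M\Lambda\varepsilon'=\varepsilon/2$ of $y_1$. Signals with the same bits are therefore at distance at most $\varepsilon$.
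\end{proof}

\medskip
We turn to the lower bounds. Since $\mathrm{dist}_\alpha\ge\mathrm{dist}_0$, we may take $\alpha=0$. The next lemma recovers iterated integrals from solutions.

\begin{lemma}\label{recover}
Suppose that $\|X\|,\|X'\|\le R$, that $E\ge\max(n,2)$, and that $\mathrm{dist}_0(X,X')\le e^{-E}$. Then, with $C=C(p,d,R)$,
\begin{equation*}
|X^w_{0,1}-X'^w_{0,1}|\le E^{Cn}e^{-E}\qquad\text{for all words of degree }n.
\end{equation*}
\end{lemma}

\begin{proof}
We omit the subscript $0,1$ and assume that $R\ge1$.

\emph{Trees.} Let $\tau$ be a tree of degree $k\le n$. On the space with one coordinate for each vertex $v$ of $\tau$, define
\begin{equation*}
f_i^v(y)=\frac1k\,1_{\{v\text{ has label }i\}}\prod_{u\text{ child of }v}\sin(y^u/k).
\end{equation*}
Then $\lambda f\in\mathcal F_0$ for $0\le\lambda\le1$. A derivative of $f_i^v$ vanishes at $0$ unless it involves every child of $v$. By induction from the leaves, the root coordinate of $f(\tau')(0)$ vanishes for $|\tau'|\le k$, except that it equals $\sigma(\tau)k^{1-2k}$ for $\tau'=\tau$.

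Take $N=\lceil E\rceil+[p]+1$ and $\lambda_0=1/(3QR)$, with $Q$ from Lemma \ref{taylor}. Solve $dy=\lambda f(y)\,dX$ from $y_0=0$, for $\lambda\in[0,\lambda_0]$. The root coordinate of $y_1$ is within $e^{-E}$ of a polynomial in $\lambda$ of degree at most $N$. The coefficient of $\lambda^k$ in this polynomial is $k^{1-2k}\langle X,\tau\rangle$.

The polynomials for $X$ and $X'$ differ by at most $3e^{-E}$ on $[0,\lambda_0]$. By Markov's inequality for polynomials, their $k$th derivatives at $0$ differ by at most $3(2N^2/\lambda_0)^ke^{-E}$. Hence $|\langle X-X',\tau\rangle|\le E^{Ck}e^{-E}$.

\emph{Forests.} By (\ref{words}) and the count of forests in a word, $|\langle X,\tau\rangle|\le(k!)^2(c_0R)^k\le E^{Ck}$, and likewise for $X'$. Characters are multiplicative. So $|\langle X-X',\rho\rangle|\le E^{Cn}e^{-E}$ for every forest $\rho$ of degree $n$.

\emph{Words.} We use the natural growth operation of Broadhurst and Kreimer \cite{BK,Foissy}. For forests $\rho$ and $\rho'\ne1$, let $\rho\top\rho'$ be the average, over the vertices $v$ of $\rho'$, of the forest obtained by attaching all the roots of $\rho$ to $v$. In particular $1\top\rho'=\rho'$. Extend $\top$ bilinearly. Sorting the cuts according to whether $v$ is pruned gives, for a homogeneous primitive $q\in\mathcal H_R$,
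\begin{equation}
\triangle(\rho\top q)=(\rho\top q)\otimes1+\sum\rho_{(1)}\otimes(\rho_{(2)}\top q). \label{growth}
\end{equation}

The words in all the free generators form a basis of $\mathcal H$. Let $q_i\in\mathcal H_R$ be the element of the dual basis that corresponds to $\upsilon_i$. It is homogeneous and primitive. Define $q_\emptyset=1$ and $q_{w\upsilon_i}=q_w\top q_i$. The absolute values of the coefficients of $q_w$ sum to at most $C^{|w|}$, and (\ref{growth}) gives $\triangle q_w=\sum_{w=w'w''}q_{w'}\otimes q_{w''}$.

It follows that $\Theta(Z)=\sum_w\langle Z,q_w\rangle w$ is a graded endomorphism of the free algebra on $\upsilon_1,\dots,\upsilon_K$. The difference $\Theta(\upsilon_i)-\upsilon_i$ involves only letters of smaller degree, so $\Theta$ is invertible. Its inverse is determined by the images of finitely many letters, and thus has $\ell^1$ operator norm at most $C^n$ in degree $n$. The bound for forests controls $\Theta(X-X')$ in degree $n$, and the lemma follows.
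\end{proof}

\begin{notation}[Blocks]
Number the letters so that $|\upsilon_1|=1$, and fix a large integer $a$. A \emph{run} of a word is a maximal string of equal consecutive letters. Among the words of degree $a$ that begin with $\upsilon_1$ and end with $\upsilon_2$, let $\mathcal B$ be the set of those with exactly $r$ runs. Here $r$ is chosen to make $L=\#\mathcal B$ as large as possible. The elements of $\mathcal B$ are called \emph{blocks}. By Lemma \ref{count},
\begin{equation}
\frac{\log L}{a}\to\log\kappa\qquad\text{as }a\to\infty. \label{blocks}
\end{equation}
Write a block as $b=\upsilon_{i_1(b)}^{k_1(b)}\cdots\upsilon_{i_r(b)}^{k_r(b)}$, and call $(i_1(b),\dots,i_r(b))$ its \emph{pattern}.
\end{notation}

From now on $a$ is fixed, constants may depend on $a$, and $m$ is an integer tending to infinity. Put
\begin{equation*}
D=L^m,\quad\ell=\frac1{3L},\quad\varrho_j=e^{-\sqrt m}\,\ell^{j/p},\quad\mu=e^{-m^{3/2}},\quad E_m=\frac{a\,m^2\log(3L)}{2p}.
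\end{equation*}

\begin{notation}[The path]
The sequences $v\in\mathcal B^j$, $0\le j\le m$, are the vertices of a tree with $D$ leaves. Let $I_\emptyset=[0,1]$, and divide the middle third of $I_v$ into $L$ equal intervals $I_{vb}$, $b\in\mathcal B$. Thus $I_v$ has length $\ell^j$ for $v\in\mathcal B^j$. For a function $\psi$ supported in $(0,1)$, let $\psi^v$ be its affine copy on $I_v$, extended by zero.

Fix smooth functions $\psi_1,\dots,\psi_r$, symmetric about $1/2$. On $[0,1/2]$, the function $\psi_l$ rises from $0$ to $1$ inside the $l$th of $r$ equal parts of $[0,1/3]$, and is constant elsewhere. Fix also smooth functions $\psi_0\ne0$ and $\chi$, supported in $(1/3,2/3)$, with
\begin{equation}
\int\psi_0^k\,d\chi=0\quad(0\le k<2a),\qquad\int\psi_0^{2a}\,d\chi=1. \label{moments}
\end{equation}
Such a $\chi$ exists because the functions $\psi_0^{k-1}\psi_0'$, $1\le k\le2a$, are linearly independent. For real parameters $x=(x_{v,l})$ and $z=(z_v)_{v\in\mathcal B^m}$, define
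\begin{align*}
g&=\sum_{j=1}^m\ \sum_{v=(b_1,\dots,b_j)}\ \sum_{l=1}^r\varrho_j^{|\upsilon_{i_l(b_j)}|}\,x_{v,l}\,\psi_l^v\,\upsilon_{i_l(b_j)},\\
h&=g+\mu\sum_{v\in\mathcal B^m}\big(x_{v,0}\,\psi_0^v\,\upsilon_1+z_v\,\chi^v\,\upsilon_2\big).
\end{align*}
\end{notation}

During the first third of $I_v$, the path $g$ follows an \emph{edge} made of $r$ segments parallel to the axes. It then visits the children of $v$, and retraces the edge during the last third. The path $h$ depends linearly on $(x,z)$.

For $\mathbf b=(b'_1,\dots,b'_m)\in\mathcal B^m$, define the word
\begin{equation*}
W_{\mathbf b}=b'_1\cdots b'_m\,u,\qquad u=\upsilon_1^a\upsilon_2\upsilon_1^a .
\end{equation*}
All these words have degree $n=am+2a+|\upsilon_2|$. Let $G(x)$ be the $D\times D$ matrix with entries
\begin{equation*}
G_{\mathbf b,v}(x)=\partial_{z_v}S(h)_{0,1}^{W_{\mathbf b}}\big|_{z=0}.
\end{equation*}

\begin{lemma}\label{determinant}
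There are a constant $c\ne0$ and a nonzero polynomial $\Delta$ in $Lr$ variables, both independent of $m$, such that
\begin{equation*}
\det G(x)=\Big(c\,\mu^{2a+1}\prod_{j=1}^m\varrho_j^a\Big)^D\prod_{v\in\mathcal B^m}x_{v,0}^{2a}\ \prod_{j=1}^m\ \prod_{v\in\mathcal B^{j-1}}\Delta\big((x_{vb,l})_{b\in\mathcal B,\,1\le l\le r}\big)^{L^{m-j}}.
\end{equation*}
\end{lemma}

\begin{proof}
For a leaf $v$, let $P_v$ be the product of the signatures of the $m$ edges that lead from the root to $v$. When $z=0$, every completed excursion has trivial signature. So $S(h)_{0,1}=1$, and
\begin{equation*}
S(h)_{0,t}=P_v\exp\big(\mu x_{v,0}\psi_0^v(t)\upsilon_1\big)
\end{equation*}
on the middle third of $I_v$. Variation of constants gives
\begin{equation*}
\partial_{z_v}S(h)_{0,1}\big|_{z=0}=P_vY_vP_v^{-1},\qquad Y_v=\mu\sum_{k\ge0}\frac{(\mu x_{v,0})^k}{k!}\Big(\int\psi_0^k\,d\chi\Big)\mathrm{ad}_{\upsilon_1}^k\upsilon_2 .
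\end{equation*}

By (\ref{moments}), $Y_v$ contains only words $\upsilon_1^i\upsilon_2\upsilon_1^{i'}$ with $i+i'\ge2a$. The word $b'_1\cdots b'_m$ ends with $\upsilon_2$, and each of its runs of $\upsilon_1$ is shorter than $a$. So the only occurrence in $W_{\mathbf b}$ of a word of $Y_v$, as a string of consecutive letters, is the final $u$. Therefore
\begin{equation*}
G_{\mathbf b,v}=P_v^{b'_1\cdots b'_m}\,Y_v^u,\qquad Y_v^u=c\,\mu^{2a+1}x_{v,0}^{2a},\qquad c=\frac{(-1)^a}{(a!)^2}.
\end{equation*}

The word $b'_1\cdots b'_m$ has exactly $mr$ runs, and $P_v$ is a product of $mr$ exponentials of single letters. Each exponential must therefore supply exactly one run. For $v=(b_1,\dots,b_m)$ this gives
\begin{equation*}
P_v^{b'_1\cdots b'_m}=\prod_{j=1}^m\varrho_j^a\,A^{(b_1,\dots,b_{j-1})}_{b'_j,b_j}.
\end{equation*}
Here, for an inner vertex $v'$, the $L\times L$ matrix $A^{v'}$ has entries
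\begin{equation*}
A^{v'}_{b',b}=1_{\{b,b'\text{ have the same pattern}\}}\prod_{l=1}^r\frac{x_{v'b,l}^{k_l(b')}}{k_l(b')!}.
\end{equation*}

Let $\Delta=\det A^{v'}$. Different columns involve different variables, and a block is determined by its pattern and its run lengths. So the monomial given by the diagonal arises from no other permutation, and $\Delta\ne0$.

Finally, the matrix with entries $\prod_jA^{(b_1,\dots,b_{j-1})}_{b'_j,b_j}$ is the product of $A^\emptyset\otimes\mathrm{id}$ with a block diagonal matrix. The $L$ diagonal blocks are the corresponding matrices for the subtrees of the root. The formula follows by induction on $m$.
\end{proof}

\medskip
Let $n_{\mathbf b}\le n$ be the number of letters of $W_{\mathbf b}$. Then $S(h)^{W_{\mathbf b}}_{0,1}$ is a homogeneous polynomial of degree $n_{\mathbf b}$ in $(x,z)$. Call a real polynomial map $\Phi=(\Phi_{\mathbf b}(x,z))_{\mathbf b\in\mathcal B^m}$ \emph{admissible} if $\Phi_{\mathbf b}-S(h)^{W_{\mathbf b}}_{0,1}$ has degree less than $n_{\mathbf b}$ for every $\mathbf b$.

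\begin{proposition}\label{spread}
Let the coordinates of $(x,z)$ be independent standard Gaussian variables, and put $\eta_m=\exp(-E_m-m^{5/3})$. Then
\begin{equation*}
\mathbb P\big(\Phi(x,z)\in U\big)\to0\qquad\text{as }m\to\infty,
\end{equation*}
uniformly over admissible $\Phi$ and over unions $U\subset\mathbb R^D$ of $2^D$ cubes of side $\eta_m$.
\end{proposition}

\begin{proof}
Put $k=\sum_{\mathbf b}(n_{\mathbf b}-1)\le nD$. For fixed $z$, the Jacobian $\det\partial_z\Phi$ is a polynomial of degree at most $k$ in $x$. Its homogeneous part of degree $k$ is $\det G(x)$.

Realise $x$ as $x'\cos\varphi+x''\sin\varphi$, where $x',x''$ are standard Gaussian vectors, $\varphi$ is uniform on $[0,2\pi]$, and $x',x'',\varphi,z$ are independent. As a function of $\varphi$, the Jacobian is a trigonometric polynomial of degree at most $k$. Its coefficient at $e^{ik\varphi}$ is $2^{-k}\det G(x'-ix'')$, which is nonzero almost surely. Hence
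\begin{equation*}
|\det\partial_z\Phi|=2^{-k}\,|\det G(x'-ix'')|\prod_{l=1}^{2k}|e^{i\varphi}-\zeta_l|,
\end{equation*}
where the complex numbers $\zeta_l$ do not depend on $\varphi$.

The mean over $\varphi$ of $\log^-|e^{i\varphi}-\zeta|$ is bounded uniformly in $\zeta\in\mathbb C$. The logarithm of the modulus of a nonzero polynomial is integrable for Gaussian measure. In Lemma \ref{determinant}, the exponents of the factors $\Delta$ add up to $mD/L$. Moreover
\begin{equation*}
\log\Big|c\,\mu^{2a+1}\prod_j\varrho_j^a\Big|=-E_m-O(m^{3/2}).
\end{equation*}
It follows that
\begin{equation*}
\log|\det\partial_z\Phi|\ge-D\big(E_m+Cm^{3/2}\big)-V,
\end{equation*}
where $V\ge0$ and $\mathbb EV\le CmD$. With probability $1-O(m^{-1/2})$ we have $V\le m^{3/2}D$, and then
\begin{equation}
|\det\partial_z\Phi|\ge\delta^D,\qquad\delta=\exp\big(-E_m-(C+1)m^{3/2}\big). \label{jacobian}
\end{equation}

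Now fix $x$. By B\'ezout's theorem, each point of $\mathbb R^D$ has at most $n^D$ preimages under $\Phi(x,\cdot)$ at which the Jacobian is nonzero. By the area formula, the set of $z$ that satisfy (\ref{jacobian}) and $\Phi(x,z)\in U$ has Lebesgue measure at most
\begin{equation*}
n^D\delta^{-D}\,\mathrm{vol}(U)\le(2n\eta_m/\delta)^D.
\end{equation*}
This tends to zero, and the Gaussian density of $z$ is at most $1$.
\end{proof}

\begin{lemma}\label{variation}
With $(x,z)$ as in Proposition \ref{spread}, the $p$-variation $\|S(h)\|$ tends to zero in probability.
\end{lemma}

\begin{proof}
There are $O(L^m)$ parameters. With probability tending to one they all have modulus at most $m$, and we assume this.

The increment $S(g)_{s,t}$ is the signature of the direct route in the tree between the positions at times $s$ and $t$. This route contains at most two portions of edges from each generation, and each portion is traversed during $[s,t]$. In generation $j$, a segment in the direction $\upsilon_i$ contributes a factor $\exp(\gamma\upsilon_i)$ with
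\begin{equation*}
|\gamma|\le Cm\,\varrho_j^{|\upsilon_i|}\min\big(1,(t-s)\ell^{-j}\big).
\end{equation*}
Since $|\upsilon_i|\le p$, the homogeneous norm of this factor is at most
\begin{equation*}
C|\gamma|^{1/|\upsilon_i|}\le Cm\,\varrho_j\min\big(1,(t-s)\ell^{-j}\big)^{1/p}\le Cm\,e^{-\sqrt m}(t-s)^{1/p}.
\end{equation*}
By subadditivity, $S(g)_{s,t}$ has norm at most $Cm^2e^{-\sqrt m}(t-s)^{1/p}$.

The Lipschitz constants of $g$ and $h-g$ are at most $e^{Cm}$ and $\mu e^{Cm}$. So for $1\le|w|\le[p]$,
\begin{equation*}
|S(h)^w_{s,t}-S(g)^w_{s,t}|\le\mu e^{Cm}(t-s)\le\mu e^{Cm}(t-s)^{|w|/p}.
\end{equation*}
Since $\mu e^{Cm}\to0$, the $1/p$-H\"older norm of the rough path $S(h)$ tends to zero.
\end{proof}

\begin{lemma}\label{decomposition}
Carry out the construction in the geometric case with $p=1/H$. Then Proposition \ref{spread} holds with the random vector $(\mathbf B^{W_{\mathbf b}}_{0,1})_{\mathbf b}$ in place of $\Phi(x,z)$.
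\end{lemma}

\begin{proof}
By the spectral representation of $B$, a smooth path supported in $(0,1)$ has Cameron--Martin norm at most a constant times its norm in the homogeneous Sobolev space $\dot W^{H+1/2,2}(\mathbb R)$. For a fixed smooth $\psi$, the functions $\psi^v$, $v\in\mathcal B^j$, have disjoint supports. Interpolation between $L^2$ and $\dot W^{2,2}$ gives
\begin{equation*}
\Big\|\sum_{v\in\mathcal B^j}c_v\psi^v\Big\|_{\dot W^{H+1/2,2}}\le C\ell^{-jH}\Big(\sum_vc_v^2\Big)^{1/2}.
\end{equation*}
Sum over the generations and use the Cauchy--Schwarz inequality. The Cameron--Martin norm of $h$ is then at most $C\big(\sqrt m\,e^{-\sqrt m}+\mu\ell^{-mH}\big)|(x,z)|$.

For large $m$ the linear map $(x,z)\mapsto h$ is therefore a contraction, and the covariance of $h$ is dominated by that of $B$. So we can realise $B=h+\tilde B$, with $\tilde B$ a continuous Gaussian process independent of $(x,z)$.

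Translation of a geometric rough path by a path of bounded variation is jointly continuous \cite[Chapter 9]{FV}. Let $\tilde{\mathbf B}$ be the translate of $\mathbf B$ by $-h$. It is the limit in probability of the signatures of the piecewise linear approximations of $\tilde B$. Hence it is independent of $(x,z)$, and $\mathbf B$ is its translate by $h$.

Condition on $\tilde{\mathbf B}$. The coefficients of the words $W_{\mathbf b}$ in its translate by $h$ form an admissible map of $(x,z)$. For a smooth path in place of $\tilde{\mathbf B}$ this follows from multilinearity, and admissibility is preserved under pointwise limits. The conclusion follows from the uniformity in Proposition \ref{spread}.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the lower bound. Put $\varepsilon_m=\exp(-E_m-m^{7/4})$, and suppose that $2^D$ sets of diameter at most $\varepsilon_m$ cover $\mathcal X$. We may take them to be subsets of $\mathcal X$.

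Since $n=O(m)$, Lemma \ref{recover} shows that each coordinate $X^{W_{\mathbf b}}_{0,1}$ varies on each set by at most $e^{O(m\log m)}\varepsilon_m$. For large $m$ this is less than $\eta_m$. So the vectors $(X^{W_{\mathbf b}}_{0,1})_{\mathbf b}$, $X\in\mathcal X$, lie in a union of $2^D$ cubes of side $\eta_m$. By Lemma \ref{variation}, $S(h)\in\mathcal X$ with probability tending to one. This contradicts Proposition \ref{spread} for large $m$.

Thus $\mathcal E(\mathcal X,\varepsilon_m)\ge L^m$ for large $m$. The entropy is monotone in $\varepsilon$, and $\log(1/\varepsilon_m)\sim E_m\sim E_{m+1}$. Hence
\begin{equation*}
\liminf_{\varepsilon\to0}\frac{\log\mathcal E(\mathcal X,\varepsilon)}{\sqrt{\log(1/\varepsilon)}}\ge\frac{\sqrt{2p}\,\log L}{\sqrt{a\log(3L)}}.
\end{equation*}
By (\ref{blocks}), the right side tends to $\sqrt{2p\log\kappa}$ as $a\to\infty$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{gaussian}]
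Fix $p'>1/H$. Choose $R$ such that the $p'$-variation of $\mathbf B$ is at most $R$ with probability at least $\max(\theta,1-\theta/2)$. By (\ref{upper}), the upper limit is at most $\sqrt{2p'\log d}$, and $p'$ can be taken arbitrarily close to $1/H$.

For the lower bound, use the construction with $p=1/H$. Suppose that $2^D$ sets of diameter at most $\varepsilon_m$ contain $\mathbf B$ with probability at least $\theta$. Their intersections with the $p'$-variation ball of radius $R$ contain it with probability at least $\theta/2$. By Lemma \ref{recover}, applied with $p'$, the vector $(\mathbf B^{W_{\mathbf b}}_{0,1})_{\mathbf b}$ then lies with probability at least $\theta/2$ in a fixed union of $2^D$ cubes of side $\eta_m$. For large $m$ this contradicts Lemma \ref{decomposition}. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\medskip
\begin{proof}[Proof of Corollary \ref{geodesic}]
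By (\ref{blocks}) and the assumption on $\beta$, we can fix $a$ and $\gamma>0$ such that
\begin{equation*}
\beta a^2+\frac{aH\log(3L)}2<\gamma<\frac{(\log L)^2}{2\log d}.
\end{equation*}
Use the construction with $p=1/H$, and let $m$ be the largest integer for which $n=am+2a+1\le N$.

Dilate a path of length at most $e^{\beta N}$ by the factor $e^{-\beta N}/C$, and apply Lemma \ref{bits} with $p=1$, $\kappa=d$ and $E=\gamma m^2$. By the upper bound on $\gamma$, the number of bits is at most $L^m$ for large $m$. These bits determine each coefficient of degree $n$ in the signature of the original path within
\begin{equation*}
(2Ce^{\beta N})^ne^{-\gamma m^2}=\exp\big((\beta a^2-\gamma+o(1))m^2\big).
\end{equation*}
By the lower bound on $\gamma$, this is at most $\eta_m/2$ for large $m$.

On the event $\Lambda_N\le e^{\beta N}$, the vector $(\mathbf B^{W_{\mathbf b}}_{0,1})_{\mathbf b}$ therefore lies in a fixed union of $2^D$ cubes of side $\eta_m$. By Lemma \ref{decomposition}, the probability of this event tends to zero.
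\end{proof}

\end{document}
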